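\documentclass{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathscr P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\newcommand{\bH}{\mathbf H}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm d}
\DeclareMathOperator{\ent}{H}
\DeclareMathOperator{\MI}{MI}
\DeclareMathOperator{\law}{Law}
\DeclareMathOperator{\dist}{dist}

\title{Large deviations in the joint mean-field and small-noise limit\\ for particle systems with discontinuous interaction}
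\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Brownian particles in $\R^d$ whose mean-field interaction involves an arbitrary bounded Borel kernel, and we prove that the mean-field Laplace principle holds uniformly in the intensity of the noise. Hence, when the number of particles diverges and the noise vanishes, neither the validity of the large deviations principle (LDP) for the empirical measure and the stochastic current, nor its rate functional, depends on the relative speed of the two limits. The LDP holds for every piecewise continuous kernel with subanalytic interfaces, and it can fail for $C^\infty$ interfaces. On paths which do not charge the discontinuities, the rate functional is the one found by Orrieri for Lipschitz drifts. For the kernel $\pm x/|x|$ we compute it on all paths, and in the repulsive case the atoms of the measure carry an additional cost.
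\end{abstract}

\tableofcontents

\section{Introduction}

A hydrodynamic equation describes the typical evolution of a large system of particles, and a large deviations principle assigns a cost to every other evolution. A basic model for this programme is the system
\begin{equation}\label{eq:state}
\d X_i(t)=F(X_i(t),\mu^N_t)\,\d t+\sqrt\eps\,\d W_i(t),\qquad X_i(0)=x_i^N,\qquad \mu^N_t=\frac1N\sum_{i=1}^N\delta_{X_i(t)},
\end{equation}
where $W_1,\dots,W_N$ are independent Brownian motions in $\R^d$. There are two limits to take, $N\uparrow\infty$ and $\eps\downarrow0$, and each has its own theory of large deviations:
\[
\begin{array}{ccc}
N\text{ diffusions}&\xrightarrow{\quad\eps\downarrow0\quad}&\text{Freidlin--Wentzell functional}\\[4pt]
{\scriptstyle N\uparrow\infty}\Big\downarrow&&\Big\downarrow{\scriptstyle N\uparrow\infty}\\[8pt]
\text{Dawson--G\"artner functional}&\xrightarrow{\quad\eps\downarrow0\quad}&\text{joint rate functional}
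\end{array}
\]
Orrieri \cite{O} asked to what extent the two limits can be exchanged. He proved an LDP for the empirical measure and the stochastic current when they are taken simultaneously, with the rate functional
\begin{equation}\label{eq:rateO}
I(\mu,J)=\frac12\int_0^T\langle\mu_t,|v_t-F(\cdot,\mu_t)|^2\rangle\,\d t,\qquad J=v\mu,\quad \partial_t\mu+\nabla\cdot J=0 .
\end{equation}
His upper bound requires $F$ to be continuous with linear growth. His lower bound requires a Lipschitz $F$ and compactly supported initial data.

In many models the drift is not continuous. This is the case for bounded-confidence opinion dynamics, for diffusions interacting through their ranks, and for aggregation models with a pointy potential. A jump of the drift acts on the length scale $\eps$, whereas the resolution of the empirical measure depends on $N$. One could therefore expect the cost of a deviation to depend on how $N$ and $\eps$ are related. The purpose of this paper is to prove that it does not, for any bounded Borel kernel.

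\smallskip
Let us recall what is known. For the joint limit, Budhiraja and Conroy \cite{BC} extended the theorem of \cite{O} to the empirical measure on path space, to the norm topology for the current, to initial data of unbounded support and to some non-constant diffusion matrices. Pesce \cite{P} recently gave a proof on the torus by viscosity solutions. Both works assume a Lipschitz drift, and \cite{P} proposes non-Lipschitz drifts as one of the main extensions to be investigated. The exchange of limits for a tagged particle was studied in \cite{HT}. The closest result with a discontinuous interaction that we know is due to Tsai \cite{T}, who treats the attractive sign kernel on the line.

For fixed $\eps$ the classical references are \cite{DG,BDF}. Rank-based diffusions are treated in \cite{DSVZ}, and measurable or singular kernels in \cite{HHMT}. At fixed noise a bounded kernel can be approximated by continuous ones, but this approximation is not uniform in $\eps$. For a single diffusion whose drift jumps across a hyperplane we refer to \cite{BDE,CS}. An LDP for discontinuous dynamics with several flat interfaces was obtained in \cite{DE}, without a closed formula for the rate.

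\smallskip
We consider drifts of the form $F(x,\mu)=G\big(x,\mu,\int K(x,y)\,\d\mu(y)\big)$, where $G$ is continuous with linear growth and $K$ is bounded and Borel. The results are the following.
\begin{itemize}
\item The Dawson--G\"artner Laplace principle holds uniformly in $\eps\in(0,1]$ (Theorem \ref{t:unif}). The joint LDP holds if and only if the rescaled Dawson--G\"artner functionals $\Gamma$-converge, a condition in which $N$ does not appear (Theorem \ref{t:LDP}(i)).
\item The rate functional is \eqref{eq:rateO} on paths which do not charge the discontinuities of $K$ (Theorem \ref{t:LDP}(ii)). In particular, the whole LDP of \cite{O} holds under the hypotheses used there for the upper bound alone.
\item The joint LDP holds, and the diagram commutes, whenever $K$ is piecewise continuous with subanalytic interfaces (Theorem \ref{t:LDP}(iii)). It can fail for three $C^\infty$ interfaces (Theorem \ref{t:counter}).
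\item For the kernel $\kappa\,x/|x|$, in every dimension, the rate functional is \eqref{eq:rateO} plus $\frac16(\kappa^+)^2\int_0^T\sum_x\mu_t(\{x\})^3\,\d t$ (Theorem \ref{t:pointy}).
\end{itemize}
For a general piecewise continuous kernel, the cost of a path which charges the discontinuities is identified as a $\Gamma$-limit. We do not have a closed formula for it.

The main difficulty lies in the upper bound. On a rare event the particles may be correlated on the scale $\eps$, and a discontinuous kernel detects these correlations. We first fix the cells visited by the particles in a space-time grid of mesh $\eps N^{1/4}$. The cost of doing so is negligible, and afterwards the information carried by the position of one particle is $O(\log N)$, whatever the value of $\eps$. We then condition on the whole trajectories of at most $\sqrt N$ particles, which makes typical triples of the remaining ones almost independent. This second step adapts the pinning, or correlation rounding, argument of \cite{Mo,RT}, which was applied to mean-field free energies in \cite{JKR}. As in \cite{O}, the lower bound rests on the relation between entropy and large deviations \cite{Ma}. Once uniformity in $\eps$ is known, the existence of the limit can be checked with $N$ fixed, and there we use the Lipschitz stratifications of \cite{HY}.

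\smallskip
Section 2 recalls some facts on entropy, $\Gamma$-convergence and currents. The hypotheses and the results are stated in Section 3. Section 4 contains the upper bound. Section 5 contains the lower bound, the computation of the rate functional and the proofs of the theorems. The Appendix deals with a fixed number of particles.

\section{Notation and preliminaries}

We fix $T>0$ and write $\cC=C([0,T];\R^d)$, with uniform norm $\|\cdot\|$. The spaces $\PP_1(\R^d)$ and $\PP_1(\cC)$ of probability measures with finite first moment carry the Wasserstein distance $W_1$. Convergence in $W_1$ amounts to weak convergence together with convergence of the first moments. For $\pi\in\PP_1(\cC)$ we denote by $\pi_t$ the marginal at time $t$, and we set
\[
\cA(\pi)=\int\!\!\int_0^T|\dot\gamma_t|^2\,\d t\,\d\pi(\gamma),
\]
with the value $+\infty$ unless $\pi$ is concentrated on absolutely continuous paths. This functional is weakly lower semicontinuous. Constants $C$ may change from line to line. Along a sequence $(N_k,\eps_k)$ we often omit the index $k$.

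\subsection{Entropy}

Let $\ent(\Q|\P)$ be the relative entropy. We use the chain rule, the superadditivity of $\ent(\cdot|\P)$ when $\P$ is a product, Pinsker's inequality, and the bounds
\begin{equation}\label{eq:ent}
-\log\E_\P e^{-\Psi}\le\E_\Q\Psi+\ent(\Q|\P),\qquad -\Q(A)\log\P(A)\le\ent(\Q|\P)+\log2 .
\end{equation}
For every deterministic probability measure $\nu$, the mutual information of two random variables satisfies
\begin{equation}\label{eq:MI}
\MI(U;V):=\E\ent\big(\law(U|V)\,\big|\law(U)\big)\le\E\ent\big(\law(U|V)\,\big|\,\nu\big).
\end{equation}
Its chain rule reads $\MI(U;V,V')=\MI(U;V)+\MI(U;V'|V)$.

If $b$ is Borel with linear growth, the equation $\d X=b(t,X)\d t+\sqrt\eps\,\d W$ in $\R^n$ has a unique weak solution, given by Girsanov's formula \cite[Cor.~3.5.16 and \S5.3]{KS}. Let $\P$ be its law for a given initial distribution. The next lemma is classical \cite{F,L}.

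\begin{lemma}\label{l:F}
{\rm(a)} If $\Q$ has the same initial distribution and $\ent(\Q|\P)<\infty$, then under $\Q$ the canonical process satisfies
\begin{equation}\label{eq:control}
\d X=(b(t,X)+h_t)\,\d t+\sqrt\eps\,\d B
\end{equation}
for a Brownian motion $B$ and an adapted process $h$, and $\eps\ent(\Q|\P)=\frac12\E\int_0^T|h|^2\d t$.

{\rm(b)} If a process on any filtered probability space satisfies \eqref{eq:control} and has the same initial distribution, then $\eps\ent(\law(X)|\P)\le\frac12\E\int_0^T|h|^2\d t$.
\end{lemma}

\subsection{Large deviations and $\Gamma$-convergence}

Random variables $Z_k$ in a Polish space satisfy the LDP with speed $\beta_k\to0$ and lower semicontinuous rate functional $I$ if
\[
\limsup_k\beta_k\log\P(Z_k\in\mathsf C)\le-\inf_{\mathsf C}I,\qquad\liminf_k\beta_k\log\P(Z_k\in\mathsf O)\ge-\inf_{\mathsf O}I
\]
for all closed $\mathsf C$ and open $\mathsf O$. The rate functional is unique. It is called good if its sublevels are compact.

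A sequence $I_k\ge0$ $\Gamma$-converges to $I$ if $\liminf I_k(z_k)\ge I(z)$ whenever $z_k\to z$, and every $z$ is the limit of a sequence with $I_k(z_k)\to I(z)$. On a Polish space every sequence has a $\Gamma$-convergent subsequence, and the sequence converges if all such subsequences have the same limit. If the sets $\bigcup_k\{I_k\le M\}$ are relatively compact, then $\inf(\Phi+I_k)\to\inf(\Phi+I)$ for every $\Phi\in C_b$. We refer to \cite[Ch.~7--8]{DM}. A lower semicontinuous $I\ge0$ is recovered from these infima by
\begin{equation}\label{eq:dual}
I(z)=\sup_{\Phi\in C_b}\big[\inf(\Phi+I)-\Phi(z)\big].
\end{equation}

\subsection{Stochastic currents}

Fix $s_1\in(\frac12,1)$ and $s_2>\frac d2+1$. Let $\bH^{-s}$ be the dual of $H^{s_1}((0,T);H^{s_2}(\R^d;\R^d))$, with the norm topology. For $v\in\R^d$ let $\mathsf e(t,x)v$ be the functional $\eta\mapsto\eta(t,x)\cdot v$, and let $\mathsf e'(t,x)$ be the functional $\eta\mapsto\nabla\cdot\eta(t,x)$. By the Sobolev embeddings, $\mathsf e$ and $\mathsf e'$ are bounded and continuous in norm.

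Given processes with $\d X_i=u_i\,\d t+\sqrt\eps\,\d B_i$, their empirical measure and their stochastic current \cite{FGGT} are
\[
L^N=\frac1N\sum_{i=1}^N\delta_{X_i},\qquad J^{N,\eps}=\frac1N\sum_{i=1}^N\Big(\int_0^T\mathsf e(t,X_i)\,\d X_i+\frac\eps2\int_0^T\mathsf e'(t,X_i)\,\d t\Big).
\]
Thus $J^{N,\eps}(\eta)=\frac1N\sum_i\int_0^T\eta(t,X_i)\circ\d X_i$. If $\cA(\pi)<\infty$ we set $J[\pi]=\int\!\int_0^T\mathsf e(t,\gamma_t)\dot\gamma_t\,\d t\,\d\pi$.

\begin{lemma}\label{l:current}
Suppose that, along a sequence, $\eps\to0$, $\frac1N\sum_i\E\int_0^T|u_i|^2\d t\le C$, and $L^N$ converges in probability to a deterministic $\pi\in\PP_1(\cC)$. Then $\cA(\pi)\le C$ and $J^{N,\eps}\to J[\pi]$ in probability. Moreover, $J[\cdot]$ is continuous on the sublevels of $\cA$.
\end{lemma}

\begin{proof}
The average of the laws of $X_i-\sqrt\eps B_i$ converges weakly to $\pi$, so $\cA(\pi)\le C$. Put $t_n=\lfloor nt\rfloor/n$ and
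\[
j_n(\gamma)=\int_0^T\mathsf e(t_n,\gamma_{t_n})\,\d\gamma_t,\qquad\omega_n(\gamma)=\int_0^T\|\mathsf e(t,\gamma_t)-\mathsf e(t_n,\gamma_{t_n})\|^2\d t .
\]
The Riemann sum $j_n$ is continuous with linear growth. The functions $\omega_n$ are continuous and uniformly bounded, and they tend to zero pointwise. The Cauchy--Schwarz inequality and It\^o's isometry give
\[
\E\|J^{N,\eps}-\langle L^N,j_n\rangle\|\le C\sqrt\eps+C\big(\E\langle L^N,\omega_n\rangle\big)^{1/2},\qquad
\|J[\pi]-\langle\pi,j_n\rangle\|^2\le\cA(\pi)\langle\pi,\omega_n\rangle .
\]
Both remaining claims follow by passing to the limit along the sequence and then letting $n\to\infty$.
\end{proof}

\section{Statement of the problem and main results}

We consider \eqref{eq:state} for $\eps\in(0,1]$. The first two hypotheses are in force throughout the paper.

\begin{hypothesis}[Interaction]\label{h1}
The drift is $F(x,\mu)=G(x,\mu,K\mu(x))$, where $K\mu(x)=\int K(x,y)\,\d\mu(y)$. The kernel $K:\R^d\times\R^d\to\R^q$ is bounded and Borel. The map $G:\R^d\times\PP_1(\R^d)\times\R^q\to\R^d$ is continuous, and
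\[
|G(x,\mu,p)|\le A\Big(1+|x|+\int|y|\,\d\mu(y)\Big)\qquad\text{for }|p|\le\sup|K| .
\]
\end{hypothesis}

\begin{hypothesis}[Initial data]\label{h2}
The points $x_i^N$ are deterministic, $\sup_N\int|x|^2\d\mu_0^N<\infty$, and $\mu^N_0\to\mu_0$ in $\PP_1(\R^d)$.
\end{hypothesis}

For $K=0$ these are the assumptions of the upper bound in \cite{O}. The next hypothesis is used only in Theorem \ref{t:LDP}(iii). We call a function on $\R^n$ \emph{regulated} if, for every $\delta>0$, every ball has a finite partition into subanalytic subsets of $\R^n$ on each of which the function oscillates by at most $\delta$. Sets described locally by finitely many analytic equations and inequalities are subanalytic.

\begin{hypothesis}[Piecewise continuity]\label{h3}
The kernel $K$ is regulated.
\end{hypothesis}

\begin{remark}[Examples]
Continuous functions and indicators of subanalytic sets are regulated, and so are sums, products and locally uniform limits of regulated functions. The interfaces may cross, be tangent or have singular points. Examples are the bounded-confidence kernel $(y-x)1_{|x-y|\le1}$, the kernel $(x-y)/|x-y|$, the rank kernel $1_{y\le x}$ on the line, and $k(|x-y|)$ for any $k$ of bounded variation.
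\end{remark}

Let $\P^{N,\eps}$ be the law of \eqref{eq:state}. For $\pi\in\PP_1(\cC)$, let $\P^{\eps,\pi}$ be the law of $\d Y=F(Y,\pi_t)\d t+\sqrt\eps\,\d W$ with $Y_0\sim\mu_0$. The rescaled Dawson--G\"artner functional and its formal limit are
\[
I_\eps(\pi)=\eps\ent(\pi|\P^{\eps,\pi}),\qquad I_0(\pi)=\frac12\int\!\!\int_0^T|\dot\gamma_t-F(\gamma_t,\pi_t)|^2\,\d t\,\d\pi(\gamma).
\]
Both are set equal to $+\infty$ if $\pi_0\ne\mu_0$, and $I_0(\pi)=+\infty$ if $\cA(\pi)=\infty$. For $\Phi\in C_b(\PP_1(\cC))$ we write
\[
\Lambda^{N,\eps}(\Phi)=-\frac\eps N\log\E^{N,\eps}\exp\Big(-\frac N\eps\Phi(L^N)\Big).
\]

\begin{theorem}[Uniformity in the noise]\label{t:unif}
For every $\Phi\in C_b(\PP_1(\cC))$,
\[
\lim_{N\to\infty}\ \sup_{0<\eps\le1}\big|\Lambda^{N,\eps}(\Phi)-\inf(\Phi+I_\eps)\big|=0 .
\]
\end{theorem}

Let $\cX=\PP_1(\cC)\times\bH^{-s}$. We extend a functional $\cI$ on $\PP_1(\cC)$ to $\cX$ by setting $\cI(\pi,J)=\cI(\pi)$ if $\cA(\pi)<\infty$ and $J=J[\pi]$, and $\cI(\pi,J)=+\infty$ otherwise.

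\begin{theorem}[LDP]\label{t:LDP}
Let $\eps_k\to0$ and $N_k\to\infty$.
\begin{itemize}
\item[(i)] The pair $(L^{N_k},J^{N_k,\eps_k})$ satisfies an LDP in $\cX$ with speed $\eps_k/N_k$ if and only if $I_{\eps_k}$ $\Gamma$-converges on $\PP_1(\cC)$. The rate functional is then the $\Gamma$-limit $\cI$, and it is good. In particular, every sequence $\eps_k\to0$ has a subsequence along which the LDP holds for all choices of $N_k\to\infty$, with the same rate functional.
\item[(ii)] Every such limit satisfies $\cI(\pi)=I_0(\pi)$ whenever, for almost every $t$, the set of discontinuity points of $K$ is $\pi_t\otimes\pi_t$-negligible.
\item[(iii)] Under Hypothesis \ref{h3} the whole family $I_\eps$ $\Gamma$-converges as $\eps\downarrow0$. Hence the LDP holds as $N\uparrow\infty$ and $\eps\downarrow0$ in any manner, and
\[
\lim_{\eps\to0}\lim_{N\to\infty}\Lambda^{N,\eps}(\Phi)=\lim_{N\to\infty}\lim_{\eps\to0}\Lambda^{N,\eps}(\Phi)=\inf(\Phi+\cI),\qquad\Phi\in C_b(\PP_1(\cC)).
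\]
\end{itemize}
\end{theorem}

The functional $I_0$ need not be the right one on the remaining paths. Let $\sigma(z)=z/|z|$, with $\sigma(0)=0$.

\begin{theorem}[Pointy potentials]\label{t:pointy}
Let $F(x,\mu)=G(x,\mu)+\kappa\int\sigma(x-y)\,\d\mu(y)$, where $\kappa\in\R$ and $G$ is continuous with linear growth. Then the joint LDP holds with
\[
\cI(\pi)=I_0(\pi)+\frac{(\kappa^+)^2}6\int_0^T\sum_{x\in\R^d}\pi_t(\{x\})^3\,\d t .
\]
\end{theorem}

Subsequences cannot be avoided in Theorem \ref{t:LDP}(i), and analyticity cannot be replaced by smoothness in (iii).

\begin{theorem}\label{t:counter}
There is a field $b:\R^3\to\R^3$, which takes three values and is locally constant outside three $C^\infty$ graphs, with the following property. If $F(x,\mu)=b(x)$ and $x_i^N=0$, then $\mu^N_T$ satisfies no LDP in $\PP_1(\R^3)$ with speed $\eps/N$ as $N\uparrow\infty$ and $\eps\downarrow0$.
\end{theorem}

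\begin{remark}[Comparison with \cite{O}]
By contraction, Theorem \ref{t:LDP} gives the LDP for $(\mu^N,J^{N,\eps})$ in $C([0,T];\PP_1(\R^d))\times\bH^{-s}$. The contraction of $I_0$ is \eqref{eq:rateO}. Indeed $J[\pi]=v\mu$ with $v_t(x)=\E_\pi[\dot\gamma_t|\gamma_t=x]$, so Jensen's inequality gives $I_0(\pi)\ge I(\mu,J)$. The superposition principle \cite[Thm.~8.2.1]{AGS} provides a $\pi$ with equality. The condition in (ii) and the additional term in Theorem \ref{t:pointy} depend only on the marginals, so both statements pass to the pair $(\mu,J)$.
\end{remark}

\begin{remark}
Boundedness of $K$ cannot be weakened to local $L^p$ integrability with $p<\infty$. If $d=2$, $F(x,\mu)=(0,\log^+(1/|x_1|))$ and all particles start at the origin, their second coordinates at time $T$ diverge in probability as $\eps\downarrow0$.
\end{remark}

\section{Large deviations upper bound}

In this section and in Proposition \ref{p:lower}, $N_k\to\infty$ and $\eps_k\in(0,1]$ is an \emph{arbitrary} sequence. We write $\P=\P^{N,\eps}$ and $x_i=x_i^N$.

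\subsection{A priori estimates}

Let $\|\cdot\|_{1/4}$ be the H\"older norm of exponent $1/4$, which includes the uniform norm. The functional $\pi\mapsto\int\|\gamma\|_{1/4}^2\d\pi$ has compact sublevels in $\PP_1(\cC)$.

\begin{lemma}\label{l:apriori}
For every $M$ there is $C_M$, independent of $N$ and $\eps$, with the following properties.
\begin{itemize}
\item[(a)] If $\frac\eps N\ent(\Q|\P)\le M$, then $\d X_i=u_i\d t+\sqrt\eps\,\d B_i$ under $\Q$, and $\frac1N\sum_i\E\big[\|X_i\|_{1/4}^2+\int_0^T|u_i|^2\d t\big]\le C_M$.
\item[(b)] If $I_\eps(\pi)\le M$, then $\d Y=u\,\d t+\sqrt\eps\,\d B$ under $\pi$, and $\E\big[\|Y\|_{1/4}^2+\int_0^T|u|^2\d t\big]\le C_M$. In particular $\bigcup_\eps\{I_\eps\le M\}$ is relatively compact.
\item[(c)] If $\frac\eps N\ent(\Q_k|\P)\le M$ for all $k$, then along a subsequence there are $\pi\in\PP_1(\cC)$ and $r_k\to0$ such that $\frac\eps N\log\Q_k(W_1(L^N,\pi)\le r_k)\to0$.
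\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{l:F}, $u_i=F(X_i,\mu^N_t)+h_i$ with $\frac1N\sum_i\E\int|h_i|^2\le2M$. Gronwall's lemma, applied pathwise to $\frac1N\sum_i\sup_{s\le t}|X_i(s)|^2$, bounds $\frac1N\sum_i\E\|X_i\|^2$. This bounds the drifts and then the H\"older norms. For (b) one applies Gronwall's lemma first to $\int|x|\d\pi_t$ and then pathwise.

By (a), the laws of $L^N$ under $\Q_k$ are tight. Take a convergent subsequence and a point $\pi$ in the support of the limit. Then $\liminf\Q_k(W_1(L^N,\pi)\le r)>0$ for every $r>0$. Since $\eps/N\to0$, part (c) holds if $r_k\to0$ slowly enough.
\end{proof}

In both bounds we shall have to change the starting point of a process and to stop it when it travels too far. Suppose that for each $k$ we are given a continuous adapted process $Y$ and a variable $\xi$ known at time zero, such that
\begin{equation}\label{eq:setup}
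\law(Y)\to\pi\ \text{ in }\PP_1(\cC),\qquad\int\|\gamma\|^2\d\pi<\infty,\qquad\E|\xi-Y_0|\to0 .
\end{equation}
Choose $\delta=\delta_k\to0$, positive, with $\E|\xi-Y_0|\le\delta^2$. Choose $R=R_k\to\infty$ so slowly that $\E(\|Y\|\wedge R)^2\to\int\|\gamma\|^2\d\pi$. The variables $(\|Y\|\wedge R)^2$ are then uniformly integrable. Set
\begin{equation}\label{eq:ztau}
z_t=\Big(1-\frac t\delta\Big)^+(\xi-Y_0),\qquad
\tau=\begin{cases}0&\text{if }|\xi-Y_0|>\delta,\\ T\wedge\inf\{t:|Y_t|\ge R\}&\text{otherwise.}\end{cases}
\end{equation}
The probability of $\{\tau<T\}$ tends to zero.

\begin{lemma}\label{l:replace}
Let $(\nu_t,p_t)$ and $(\nu'_t,p'_t)$ be processes with values in $\PP_1(\R^d)\times\{|p|\le\sup|K|\}$. Suppose that $\sup_t[W_1(\nu_t,\pi_t)+W_1(\nu'_t,\pi_t)]\to0$ in $L^2$ and that $\E\int_0^\tau|p-p'|\,\d t\to0$. Then
\[
\E\int_0^\tau\big|G(Y_t,\nu_t,p_t)+\dot z_t-G(Y_t+z_t,\nu'_t,p'_t)\big|^2\d t\to0 .
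\]
\end{lemma}

\begin{proof}
For $t<\tau$ we have $|Y_t|\le\|Y\|\wedge R$, $|z_t|\le\delta$ and $|\dot z_t|\le1_{t\le\delta}$. By the growth condition the integrands are uniformly integrable. They tend to zero in measure, because $\|Y\|$ is tight, $\{\pi_t:t\le T\}$ is compact and $G$ is continuous.
\end{proof}

\subsection{Decoupling of the particles}

The next proposition is the core of the paper. It turns a rare event for the particle system into a mean-field law whose cost is asymptotically no larger.

\begin{proposition}\label{p:upper}
Let $\pi\in\PP_1(\cC)$ and $r_k\to0$. Let $A_k\subset\{W_1(L^N,\pi)\le r_k\}$ be events such that $c_k=-\frac\eps N\log\P(A_k)$ is bounded. Then there are $\pi^k\to\pi$ with $I_{\eps_k}(\pi^k)\le c_k+o(1)$.
\end{proposition}

\begin{proof}
The measure $\P(\cdot|A_k)$ has entropy $Nc_k/\eps$, so Lemma \ref{l:apriori}(a) applies to it. In particular $\int\|\gamma\|^2\d\pi<\infty$. Also $\pi_0=\mu_0$, since $\mu_0^N\to\mu_0$.

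\smallskip
\emph{Step 1: fixing the itinerary.} Let $\theta=\eps N^{1/4}$ and $n=\lfloor T/\theta\rfloor$. For $0\le j\le n$ put $\iota_{ij}=\lfloor X_i(j\theta)/\theta\rfloor\in\Z^d$. The points $\iota_{i0}$ are deterministic. Under $\P(\cdot|A_k)$,
\[
\E\sum_{i\le N}\sum_{j<n}|\iota_{i,j+1}-\iota_{ij}|_1\le CNn+\frac C\theta\sum_i\E\int_0^T|u_i|\,\d t+CNn\sqrt{\frac\eps\theta}\le\frac{C_0N}\theta .
\]
So the double sum is at most $2C_0N/\theta$ with probability at least $1/2$. Since $\sum_{z\in\Z}e^{-|z|}<3$, at most $e^{2C_0N/\theta}3^{dNn}\le e^{CN/\theta}$ arrays satisfy this bound. We may therefore replace $A_k$ by a subevent on which $\iota$ is constant, and this increases $c_k$ by at most $CN^{-1/4}$.

From now on $\Q=\P(\cdot|A_k)$ for this smaller event, and $\E$, $u_i$, $h_i$ refer to $\Q$. The deterministic paths $y_i(t)=\theta\,\iota_{i,\lfloor t/\theta\rfloor}$ satisfy, again by Lemma \ref{l:apriori}(a),
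\begin{equation}\label{eq:tube}
\frac1N\sum_i\int_0^T\E|X_i(t)-y_i(t)|\,\d t\le C(\theta+\sqrt{\eps\theta})\le C\theta .
\end{equation}

\emph{Step 2: an information bound.} Let $s=\eps/N$. For $S\subset\{1,\dots,N\}$, let $X_S$ be the collection of the whole paths $X_i$, $i\in S$. We claim that
\begin{equation}\label{eq:info}
\sum_{j\notin S}\int_s^T\MI(X_j(t);X_S)\,\d t\le CN\log N .
\end{equation}
Let $\mathbb W_j$ be the law of $x_j+\sqrt\eps W$, and let $\nu_{j,t}$ be the probability measure with density $c_d\theta^{-d}e^{-|x-y_j(t)|/\theta}$. Consider a law $\rho$ with $\ent(\rho|\mathbb W_j)<\infty$, and let $u$ be its drift. Let $\tilde\rho_t$ be the convolution of $\rho_{t-s}$ with the centred Gaussian of variance $\eps s$. Lemma \ref{l:F}(b) on $[t-s,t]$ gives $\ent(\rho_t|\tilde\rho_t)\le\frac1{2\eps}\E_\rho\int_{t-s}^t|u|^2$. The density of $\tilde\rho_t$ is at most $(\eps s)^{-d/2}$, so that $\d\tilde\rho_t/\d\nu_{j,t}\le CN^{3d/4}e^{|x-y_j(t)|/\theta}$. Hence
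\[
\int_s^T\ent(\rho_t|\nu_{j,t})\,\d t\le s\ent(\rho|\mathbb W_j)+C\log N+\frac1\theta\int_0^T\!\!\int|x-y_j(t)|\,\d\rho_t\,\d t .
\]
We apply this to the conditional law $\rho^j$ of $X_j$ given $X_S$. By the chain rule and superadditivity,
\[
\sum_{j\notin S}\E\ent(\rho^j|\mathbb W_j)\le\ent\Big(\Q\,\Big|\bigotimes_i\mathbb W_i\Big)\le\frac1{2\eps}\sum_i\E\int_0^T|u_i|^2\d t\le\frac{CN}\eps .
\]
Together with \eqref{eq:MI} and \eqref{eq:tube} this proves \eqref{eq:info}.

\smallskip
\emph{Step 3: pinning.} Let $a(m)$ be the average of $\int_s^T\MI(X_j(t);X_S)\d t$ over the sets $S$ of cardinality $m$ and over $j\notin S$. By \eqref{eq:info}, $0\le a(m)\le C\log N$ for $m\le N/2$. Therefore some $m\le\sqrt N$ satisfies
\[
a(m+2)-a(m)\le CN^{-1/2}\log N .
\]
By the chain rule, the left-hand side is the average of $\int_s^T\MI(X_j(t);X_i,X_l|X_S)\d t$ over $|S|=m$ and distinct $i,j,l\notin S$.

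For $|S|=m$ put $\bar\pi=\frac1{N-m}\sum_{j\notin S}\rho^j$ and $D_{ij}(t)=K(X_i(t),X_j(t))-K\rho^j_t(X_i(t))$. Then
\[
K\mu^N_t(X_i(t))-K\bar\pi_t(X_i(t))=\frac1{N-m}\sum_{j\notin S}D_{ij}(t)+O(m/N).
\]
Let $i,j,l\notin S$ be distinct. The conditional mean of $D_{ij}\cdot D_{il}$ given $X_S$ would vanish if $X_j(t)$ were conditionally independent of $(X_i,X_l)$. Since $K$ is bounded, Pinsker's inequality gives
\[
|\E[D_{ij}(t)\cdot D_{il}(t)]|\le C\MI(X_j(t);X_i,X_l|X_S)^{1/2}.
\]
Define
\[
e(S,w)=\frac1{N-m}\sum_{i\notin S}\E\Big[\int_0^T|K\mu^N_t(X_i(t))-K\bar\pi_t(X_i(t))|^2\d t\,\Big|\,X_S=w\Big].
\]
We expand the square. Coinciding indices and the times $t\le s$ contribute $O(1/N)$. So the mean of $e(S,X_S)$, for a uniformly chosen $S$ with $|S|=m$, is at most $e_k:=CN^{-1/4}\sqrt{\log N}$.

\smallskip
\emph{Step 4: the cost after conditioning.} Let $\P^S$ be the law of the system obtained from \eqref{eq:state} by deleting the drifts of the particles in $S$. By Girsanov's formula, its conditional law $\P^{S,w}$ given $X_S=w$ is the law of the equations \eqref{eq:state} for $i\notin S$, with the paths $w$ inserted in $\mu^N$. The chain rule and Lemma \ref{l:F} give
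\[
\eps\,\E\ent\big(\Q(\cdot|X_S)\,\big|\,\P^{S,X_S}\big)\le\eps\ent(\Q|\P^S)\le\frac12\sum_{i\notin S}\E\int_0^T|h_i|^2\d t+\frac12\sum_{i\in S}\E\int_0^T|u_i|^2\d t .
\]
The first term on the right is at most $Nc_k$. The average over $S$ of the second is at most $Cm$. Thus
\[
c(S,w)=\frac\eps{N-m}\ent\big(\Q(\cdot|X_S=w)\,\big|\,\P^{S,w}\big)
\]
has mean at most $c_k+o(1)$. By considering the mean of $c+e/\sqrt{e_k}$, we find a pair $(S,w)$ such that
\[
c(S,w)\le c_k+o(1),\qquad e(S,w)\to0,\qquad\Q(A_k|X_S=w)=1 .
\]

\emph{Step 5: the mean-field law.} We now work under $\Q(\cdot|X_S=w)$. Let $U$ be an independent uniform index outside $S$, known at time zero, and let $Y=X_U$. Its law is $\bar\pi$, which is now deterministic. By Lemma \ref{l:F}(a),
\[
\d Y=\big(F(Y_t,\mu^N_t)+h_t\big)\d t+\sqrt\eps\,\d B,\qquad\frac12\E\int_0^T|h|^2\d t=c(S,w).
\]
The mean of $L^N$ is $(1-\frac mN)\bar\pi+\frac1N\sum_{i\in S}\delta_{w_i}$, and by convexity it lies within distance $r_k$ of $\pi$. Hence $\bar\pi\to\pi$ weakly and $\limsup\int\|\gamma\|\d\bar\pi\le\int\|\gamma\|\d\pi$. This means that $\bar\pi\to\pi$ in $\PP_1(\cC)$.

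Let $\xi\sim\mu_0$ be optimally coupled with $Y_0$, and independent of the particles given $U$. Then \eqref{eq:setup} holds. With $z,\tau$ as in \eqref{eq:ztau}, set $Y'=Y+z$ on $[0,\tau]$ and $\d Y'=\sqrt\eps\,\d B$ afterwards. Let $\pi^k=\law(Y')$, so that $\pi^k_0=\mu_0$. The bound
\[
\|Y'\|\le|\xi|+\|Y\|\wedge R+\delta+2\|B\|
\]
shows that $\|Y'\|^2$ is uniformly integrable. On $\{\tau=T\}$ we have $\|Y'-Y\|\le\delta$, and $Y'_t=Y_t$ for $t\ge\delta$. Therefore $\pi^k\to\pi$, and $\pi^k_t-\bar\pi_t\to0$ in total variation, uniformly in $t\ge\delta$.

Since $e(S,w)\to0$, Lemma \ref{l:replace} applies with $(\nu_t,p_t)=(\mu^N_t,K\mu^N_t(Y_t))$ and $(\nu'_t,p'_t)=(\pi^k_t,K\pi^k_t(Y'_t))$. By Lemma \ref{l:F}(b),
\[
I_\eps(\pi^k)\le\frac12\E\int_0^\tau\big|h+F(Y,\mu^N_t)+\dot z-F(Y',\pi^k_t)\big|^2\d t+\frac12\E\int_\tau^T|F(Y',\pi^k_t)|^2\d t .
\]
The first term is at most $c(S,w)+o(1)$. The second is at most $C\,\E[1_{\tau<T}(1+\|Y'\|^2)]$, which tends to zero.
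\end{proof}

\section{Large deviations lower bound}

For the lower bound we tilt the system towards independent particles.

\begin{proposition}\label{p:lower}
Let $\pi^k\to\pi$ with $I_{\eps_k}(\pi^k)$ bounded. Then there are laws $\Q_k$ on $\cC^N$ such that $L^N\to\pi$ in $\Q_k$-probability and $\frac\eps N\ent(\Q_k|\P)\le I_{\eps_k}(\pi^k)+o(1)$.
\end{proposition}

\begin{proof}
An optimal coupling of $\mu^N_0$ and $\mu_0$ gives probability measures $\lambda_i$ with
\[
\frac1N\sum_i\lambda_i=\mu_0,\qquad\frac1N\sum_i\int|x_i-y|\,\d\lambda_i(y)\to0 .
\]
Let $Y_1,\dots,Y_N$ be independent, with laws $\frac{\d\lambda_i}{\d\mu_0}(\gamma_0)\,\d\pi^k(\gamma)$, and let $U$ be an independent uniform index. Then $Y_U$ has law $\pi^k$, and
\[
\d Y_i=(F(Y_i,\pi^k_t)+h_i)\,\d t+\sqrt\eps\,\d B_i,\qquad\frac12\E\int_0^T|h_U|^2\d t=I_\eps(\pi^k).
\]
The second moments of $\pi^k$ are bounded by Lemma \ref{l:apriori}(b). Chebyshev's inequality, applied to bounded continuous functions and to $\|\cdot\|$, shows that $\frac1N\sum_i\delta_{Y_i}\to\pi$ in probability. Moreover \eqref{eq:setup} holds for $Y_U$ and $\xi=x_U$. Define $z_i,\tau_i$ by \eqref{eq:ztau} from $Y_i$ and $x_i$, and let $\alpha_k\to0$ be the probability of $\{\tau_U<T\}$.

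Set $X_i=Y_i+z_i$ on $[0,\tau_i]$. After $\tau_i$, let $\d X_i=F(X_i,\mu^N_t)\d t+\sqrt\eps\,\d B'_i$, with further independent Brownian motions $B'_i$. To construct this process, first continue each $X_i$ without drift, and then apply Girsanov's theorem to the new Brownian motions. By linear growth the density has conditional mean one given $(Y_j)_j$, so the law of these processes does not change. Let $\Q_k$ be the law of $(X_i)_i$.

Gronwall's lemma gives
\[
\|X_i\|\le C\Big(\zeta_i+\frac1N\sum_j\zeta_j\Big),\qquad\zeta_i=1+|x_i|+\|Y_i\|\wedge R+\|B'_i\| .
\]
So $\E\|X_U\|^2$ is bounded and $(\frac1N\sum_i\|X_i\|)^2$ is uniformly integrable. It follows that $\E\|X_U-Y_U\|\le\delta+C\sqrt{\alpha_k}$, and that $W_1(L^N,\pi)\to0$ in probability and in $L^2$. For $t\ge\delta$, independence gives
\[
\E\big[1_{t<\tau_i}|K\mu^N_t(X_i(t))-K\pi^k_t(Y_i(t))|\big]\le C\alpha_k+\E\Big|\frac1N\sum_jK(Y_i(t),Y_j(t))-K\pi^k_t(Y_i(t))\Big|\le C\alpha_k+\frac C{\sqrt N}.
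\]
Lemmas \ref{l:F}(b) and \ref{l:replace} now yield
\[
\frac\eps N\ent(\Q_k|\P)\le\frac12\E\int_0^{\tau_U}\big|h_U+F(Y_U,\pi^k_t)+\dot z_U-F(X_U,\mu^N_t)\big|^2\d t\le I_\eps(\pi^k)+o(1).\qedhere
\]
\end{proof}

\subsection{Identification of the rate functional}

In this subsection $\eps_k\to0$. Suppose that $\pi^k\to\pi$ with $I_{\eps_k}(\pi^k)$ bounded. By Skorokhod's theorem we realize $Y^k\sim\pi^k$ and $\gamma\sim\pi$ on one probability space, with $Y^k\to\gamma$ almost surely. The drift $u^k=F(Y^k,\pi^k_t)+h^k$ and the Brownian motion of Lemma \ref{l:F}(a) are functions of $Y^k$. We write $(\cdot,\cdot)$ and $\|\cdot\|_2$ for the scalar product and the norm of $L^2$ in time and chance. Then $I_{\eps_k}(\pi^k)=\frac12\|h^k\|_2^2$.

By Lemma \ref{l:apriori}(b), $u^k$ and $F(Y^k,\pi^k_t)$ are bounded in $L^2$. Since $\int_0^tu^k\d s\to\gamma_t-\gamma_0$ in probability, we have
\begin{equation}\label{eq:weak}
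u^k\rightharpoonup\dot\gamma\ \text{ in }L^2,\qquad\cA(\pi)\le\liminf\|u^k\|_2^2 .
\end{equation}
Primes denote independent copies, and $\E'$ is the expectation over the primed copy.

\begin{lemma}\label{l:ident}
If $\pi$ satisfies the condition of Theorem \ref{t:LDP}(ii), then $I_\eps$ $\Gamma$-converges at $\pi$ to $I_0(\pi)$.
\end{lemma}

\begin{proof}
In the setting above, $K\pi^k_t(Y^k_t)=\E'K(Y^k_t,Y^{k\prime}_t)\to K\pi_t(\gamma_t)$ almost everywhere. So $F(Y^k,\pi^k_t)\to F(\gamma,\pi_t)$ almost everywhere, and hence weakly in $L^2$. Then $h^k\rightharpoonup\dot\gamma-F(\gamma,\pi_t)$, which gives $\liminf I_{\eps_k}(\pi^k)\ge I_0(\pi)$.

Conversely, let $I_0(\pi)<\infty$. Take $Y=\gamma+\sqrt\eps B$, where $\gamma\sim\pi$ is known at time zero and independent of $B$. By Lemma \ref{l:F}(b),
\[
I_\eps(\law(Y))\le\tfrac12\|\dot\gamma-F(Y,\law(Y_t))\|_2^2 ,
\]
and the right-hand side tends to $I_0(\pi)$ by dominated convergence.
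\end{proof}

\begin{lemma}\label{l:pointy}
For the drift of Theorem \ref{t:pointy}, $I_\eps$ $\Gamma$-converges to the functional stated there.
\end{lemma}

\begin{proof}
Put $g=\dot\gamma-F(\gamma,\pi_t)$, so that $I_0(\pi)=\frac12\|g\|_2^2$.

\emph{Lower limit.} We drop the index $k$ and define $n_t=\E'[\sigma(Y_t-Y'_t)1_{\gamma_t=\gamma'_t}]$. Since $\sigma(Y-Y')1_{\gamma\ne\gamma'}\to\sigma(\gamma-\gamma')$, we have
\[
h=g+(u-\dot\gamma)-\kappa n-r ,
\]
where $r$ is bounded in $L^2$ and tends to zero almost everywhere. Now $\dot\gamma=\dot\gamma'$, and hence $g=g'$, almost everywhere on $\{\gamma=\gamma'\}$. As $\sigma$ is odd, it follows that $(\dot\gamma,n)=(g,n)=0$. We use $\frac12\|h\|_2^2\ge(h,\varphi)-\frac12\|\varphi\|_2^2$ with $\varphi=g-\kappa^+n$, and obtain
\begin{equation}\label{eq:three}
\tfrac12\|h\|_2^2\ge I_0(\pi)+\tfrac12(\kappa^+)^2\|n\|_2^2-\kappa^+(u,n)+o(1).
\end{equation}
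It\^o's formula for smooth convex approximations of $|\cdot|$ gives
\[
\E\int_0^T(u-u')\cdot\sigma(Y-Y')\,\d t\le\E|Y_T-Y'_T|-\E|Y_0-Y'_0|\longrightarrow\E\int_0^T(\dot\gamma-\dot\gamma')\cdot\sigma(\gamma-\gamma')\,\d t .
\]
By \eqref{eq:weak}, the part of the left-hand side on $\{\gamma\ne\gamma'\}$ has this same limit. The remaining part equals $2(u,n)$. Hence $\limsup(u,n)\le0$.

For $t>0$ the law of $Y_t$ has a density, so $Y_t,Y'_t,Y''_t$ are almost surely distinct. The cosines of the angles of a triangle, possibly degenerate, add up to at least one. By symmetry,
\[
\E|n_t|^2=\E\big[\sigma(Y_t-Y'_t)\cdot\sigma(Y_t-Y''_t)\,1_{\gamma_t=\gamma'_t=\gamma''_t}\big]\ge\frac13\sum_x\pi_t(\{x\})^3 .
\]
With \eqref{eq:three} this proves the bound on the lower limit.

\emph{Upper limit for $\kappa\ge0$.} Let $I_0(\pi)<\infty$. Take $Y_t=\gamma_t+\eps^{1/4}t\zeta e_1+\sqrt\eps B_t$, where $\zeta$ is independent and uniform on $[0,1]$. For $t>0$,
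\[
\sigma(Y_t-Y_t')\to\sigma(\gamma_t-\gamma_t')+1_{\gamma_t=\gamma_t'}\operatorname{sign}(\zeta-\zeta')\,e_1 .
\]
So the control of $Y$ tends to $g-\kappa\,\pi_t(\{\gamma_t\})(2\zeta-1)e_1$ in $L^2$. The variable $2\zeta-1$ is centred with variance $1/3$, and Lemma \ref{l:F}(b) gives the stated value.

\emph{Upper limit for $\kappa<0$.} Let $\sigma_\eta(z)=z/\max(|z|,\eta)$ with $0<\eta\le\eps$. Solve the Lipschitz McKean--Vlasov equation
\[
\d Y=\big(\dot\gamma+\kappa\,\E'[\sigma_\eta(Y-Y')-\sigma(\gamma-\gamma')]\big)\d t+\sqrt\eps\,\d B,\qquad Y_0=\gamma_0 .
\]
Since $(\sigma_\eta(a)-\sigma(b))\cdot(a-b)\ge-\eta$, symmetrization gives $\frac{\d}{\d t}\E|Y_t-\gamma_t|^2\le|\kappa|\eta+d\eps$. The process $Y-\gamma-\sqrt\eps B$ is $2|\kappa|$-Lipschitz, so $\|Y-\gamma\|\to0$ in $L^2$. The control of $Y$ is
\[
g+G(\gamma,\pi_t)-G(Y,\law(Y_t))+\kappa\,\E'(\sigma_\eta-\sigma)(Y-Y').
\]
Fix $\eps$. By Girsanov's theorem, the law of $(Y,Y')$ has a density with respect to that of $(\gamma+\sqrt\eps B,\gamma'+\sqrt\eps B')$, and this density is bounded in $L^2$ uniformly in $\eta$. Hence the last term of the control tends to zero in $L^2$ as $\eta\to0$. If $\eta=\eta(\eps)$ is small enough, the control tends to $g$ in $L^2$ as $\eps\to0$.
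\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t:unif}]
Let $N_k\to\infty$ and $\eps_k\in(0,1]$, and put $\Lambda_k=\Lambda^{N_k,\eps_k}(\Phi)$. It suffices to prove that $\Lambda_k-\inf(\Phi+I_{\eps_k})\to0$ along a subsequence.

Apply Lemma \ref{l:apriori}(c) to the measures with density $\exp(\frac N\eps(\Lambda_k-\Phi(L^N)))$ with respect to $\P$. With $A_k=\{W_1(L^N,\pi)\le r_k\}$ we get $\Lambda_k=\Phi(\pi)-\frac\eps N\log\P(A_k)+o(1)$. Proposition \ref{p:upper} then gives $\Lambda_k\ge\inf(\Phi+I_{\eps_k})-o(1)$.

In particular these infima are bounded. By Lemma \ref{l:apriori}(b), almost minimizers $\pi^k$ converge along a further subsequence. Proposition \ref{p:lower} and \eqref{eq:ent} give $\Lambda_k\le\Phi(\pi^k)+I_{\eps_k}(\pi^k)+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:LDP} and \ref{t:pointy}]
(i) Suppose that $I_{\eps_k}$ $\Gamma$-converges to $\cI$. By Lemma \ref{l:apriori}(b) and \eqref{eq:weak}, the sublevels of $\cI$ are compact and $\cA$ is bounded on each of them. So $\cI$ is good on $\cX$, by Lemma \ref{l:current}.

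Let $\mathsf O$ be an open set containing $(\pi,J[\pi])$, where $\cI(\pi)<\infty$. Apply Proposition \ref{p:lower} to a sequence $\pi^k\to\pi$ with $I_{\eps_k}(\pi^k)\to\cI(\pi)$. By Lemma \ref{l:current}, $\Q_k((L^N,J^{N,\eps})\in\mathsf O)\to1$. The second inequality in \eqref{eq:ent} gives the lower bound.

Let $\mathsf C$ be closed and $E_k=\{(L^N,J^{N,\eps})\in\mathsf C\}$. Suppose that $-\frac\eps N\log\P(E_k)\to c<\infty$ along a subsequence. We apply Lemma \ref{l:apriori}(c) to $\P(\cdot|E_k)$. Along a further subsequence, the events $A_k=E_k\cap\{W_1(L^N,\pi)\le r_k\}$ satisfy $-\frac\eps N\log\P(A_k)\to c$. Proposition \ref{p:upper} gives $\cI(\pi)\le c$. Lemma \ref{l:current}, applied under $\P(\cdot|A_k)$, gives $(\pi,J[\pi])\in\mathsf C$. Hence $\inf_{\mathsf C}\cI\le c$, which is the upper bound.

Conversely, suppose that the LDP holds. By what we have just proved, its rate functional determines the limit of every $\Gamma$-convergent subsequence. So the whole sequence $\Gamma$-converges.

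Part (ii) and Theorem \ref{t:pointy} now follow from Lemmas \ref{l:ident} and \ref{l:pointy}.

(iii) For fixed $N$, the drift of \eqref{eq:state} is a continuous function of the positions $x_i$ and of the values $K(x_i,x_j)$. It is therefore regulated on $\R^{dN}$. By Proposition \ref{p:fixed} in the Appendix, $\Lambda^{N,\eps}(\Phi)$ converges as $\eps\to0$. By the uniformity in Theorem \ref{t:unif}, $\inf(\Phi+I_\eps)$ converges as well, and the two iterated limits exist and agree. Their value is $\inf(\Phi+\cI)$ for every subsequential $\Gamma$-limit $\cI$. By \eqref{eq:dual} there is only one such limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:counter}]
In this proof subscripts on $x$ and $X$ denote coordinates in $\R^3$. For $f,g\in C_c^\infty(\R)$ with $0\le f\le g$, put
\[
b=(\beta,\beta^2,0),\qquad\beta(x)=\begin{cases}0&\text{if }0<x_1<f(x_3),\\-1&\text{if }f(x_3)<x_1<g(x_3),\\1&\text{otherwise.}\end{cases}
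\]
Let $\d X=b(X)\d t+\sqrt\eps\,\d W$ with $X(0)=0$, and define
\[
\lambda_\eps(f,g)=\eps\log\E\exp\frac{X_2(T)-X_1(T)}{2\eps}.
\]
For fixed $\eps$ this quantity is continuous under uniform convergence of $(f,g)$, by Girsanov's formula. Call $(f,g)$ \emph{separated} if $|g'|\le\frac12$ and $f$ is bounded below by some $f_0>0$ on $\{f<g\}$.

\emph{Step 1: if $(f,g)$ is separated, then $\limsup_{\eps\to0}\lambda_\eps\le3T/8$.} Take a smooth $\Theta$ with $\Theta=0$ on $(-\infty,0]$, $0\le\Theta'\le1$, and $\Theta'=1$ on $[f_0,\infty)$. Let $\psi=\min\{\Theta(x_1),\Theta(g(x_3))\}$ and $\varphi=\frac12(x_2-x_1)+\psi$. Almost everywhere, $\partial_1\psi$ lies in $[0,1]$, equals $0$ where $\beta=1$, and equals $1$ where $\beta=-1$. Thus
\[
b\cdot\nabla\varphi+\tfrac12|\nabla\varphi|^2=\tfrac12\big(\beta-\tfrac12+\partial_1\psi\big)^2+\tfrac18+\tfrac12(\partial_3\psi)^2\le\tfrac38 .
\]
The function $\psi$ is semiconcave, so $\Delta\varphi\le C$ in the sense of distributions. We apply It\^o's formula to mollifications of $\varphi$ and pass to the limit by Fatou's lemma, using that $X(t)$ has a density. This gives $\E e^{\varphi(X(T))/\eps}\le e^{3T/(8\eps)+CT}$. The claim follows because $\psi\ge0$.

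\emph{Step 2: if $f=0<g$ near a point $s\in(0,T)$, then $\liminf_{\eps\to0}\lambda_\eps\ge5T/8-3s$.} Use the control $e_3-b(X)$ up to time $s$, and the control $e_2/2$ afterwards. Near the line $\{x_1=0,\ x_3=s\}$ we have $\beta^2=1$ and $x_1\beta\le0$. So after time $s$ the controlled process stays close to this line with probability tending to one, and moves along it with speed $3/2$. By \eqref{eq:ent} and Lemma \ref{l:F}(b), the lower limit is at least $(\frac34-\frac18)(T-s)-\frac32s$.

\emph{Step 3: construction.} We construct separated pairs $(f_k,g_k)$ supported in $(0,\infty)$, starting from $f_0=g_0=0$, and numbers $\eps_j\le1/j$, such that for $j\le2k$
\begin{equation}\label{eq:osc}
\lambda_{\eps_j}(f_k,g_k)<0.4\,T\quad(j\text{ odd}),\qquad\lambda_{\eps_j}(f_k,g_k)>0.6\,T\quad(j\text{ even}).
\end{equation}
Given $(f_k,g_k)$, choose $\eps_{2k+1}$ by Step 1. Take $s\in(0,T/200)$ such that $g_k=0$ on $(0,2s)$. Take $\chi,\tilde\chi\in C_c^\infty((0,2s);[0,1])$ with $\tilde\chi=1$ near $s$ and $\chi=1$ on the support of $\tilde\chi$. Set
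\[
g_{k+1}=g_k+\eta\chi,\qquad f_{k+1}=f_k+\eta\big(\chi-(1-\theta)\tilde\chi\big),\qquad\theta\in[0,1].
\]
Fix $\eta>0$ so small that, for every $\theta$, the increments have $C^k$ norm at most $2^{-k}$, $|g'_{k+1}|\le\frac12$, and the new pair satisfies \eqref{eq:osc} for $j\le2k+1$. For $\theta=0$, Step 2 provides $\eps_{2k+2}$. The corresponding inequality persists for small $\theta>0$, and for such $\theta$ the pair is separated.

The limit $(f,g)$ is smooth, and $\lambda_\eps(f,g)$ does not converge as $\eps\to0$. The particles are independent, so for every $N$
\[
\lambda_\eps=\frac\eps N\log\E\exp\Big(\frac N\eps\big\langle\mu^N_T,\tfrac12(x_2-x_1)\big\rangle\Big).
\]
Suppose that $\mu_T^N$ satisfied an LDP. Its rate functional would be good, by Theorem \ref{t:LDP}(i) along a subsequence and contraction. Since $b$ is bounded, Varadhan's lemma \cite[Thm.~4.3.1]{DZ} would apply, and $\lambda_\eps$ would converge. This is a contradiction.
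\end{proof}

\section{Appendix}

We prove here the auxiliary statement on a fixed number of particles which was used for Theorem \ref{t:LDP}(iii).

\begin{proposition}\label{p:fixed}
Let $b:\R^n\to\R^n$ be Borel and regulated, with linear growth. Let $\d X=b(X)\d t+\sqrt\eps\,\d W$, $X_0=x$. Then $\eps\log\E e^{-\Psi(X)/\eps}$ converges as $\eps\to0$, for every bounded continuous $\Psi$ on $C([0,T];\R^n)$.
\end{proposition}

We say \emph{definable} for globally subanalytic, and we use the following standard facts \cite{vdDM}. Bounded subanalytic sets are definable. Definability is preserved by first-order operations, in particular by infima, and choices can be made definably. In a definable family the number of connected components is bounded. The boundary of a definable set is nowhere dense. A bounded definable function of $\eps>0$ has a limit as $\eps\to0$.

The idea is to approximate the quantity of interest by definable functions of $\eps$.

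\subsection{Straightening of definable partitions}

A \emph{colouring} of $\R^j$ is a map $\chi$ into a fixed finite set of nonnegative integers, such that $\{\chi=i\}$ is open for every $i\ne0$. We need Mostowski's Lipschitz stratifications, in the uniform version proved by Halupczok and Yin.

\begin{theorem}[{\cite[Thm.~1.3.5]{HY}}]\label{t:HY}
Let $(X_a)$ be a definable family of closed subsets of $\R^j$. There are definable families of closed sets $\emptyset=X_a^{-1}\subset X_a^0\subset\dots\subset X_a^j=X_a$ and a constant $C$ such that the following holds for every $a$, which we omit from the notation.

Each $S^i=X^i\setminus X^{i-1}$ is empty or a $C^1$ manifold of dimension $i$. For $z\in S^i$ let $P_z$ be the orthogonal projection onto its tangent space. Given $z=z_0\in S^{i_0}$, let $z_{l+1}\in S^{i_{l+1}}$ be a point of $X^{i_l-1}$ nearest to $z$, as long as this set is not empty. Put $\Delta_l=\dist(z,X^{i_l-1})\in(0,\infty]$. Then, for $z'\in S^{i_0}$ with $|z-z'|\le\Delta_0$,
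\[
\|(1-P_z)P_{z_1}\cdots P_{z_l}\|\le C\frac{\Delta_0}{\Delta_l}\quad(l\ge1),\qquad\|(P_z-P_{z'})P_{z_1}\cdots P_{z_l}\|\le C\frac{|z-z'|}{\Delta_l}\quad(l\ge0).
\]
\end{theorem}

These are the conditions of \cite[Def.~1.3.3(3)]{HY} with $c=2$, for chains of nearest points, after the parameters have been split according to $\dim X_a$.

\begin{lemma}\label{l:straight}
Let $(\chi_a)$ be a definable family of colourings of $\R^j$, $j\ge1$. There is a definable family of nonempty finite sets $Z_a$ with the following property. For every $\delta>0$ there are $\alpha\in(0,1)$ and a definable choice of unit vectors $e=e(a,z)$, $z\notin Z_a$, such that
\[
\chi_a(w+\psi(w))=\chi_a\big(w-((w-z)\cdot e)\,e\big)\qquad\text{for }|w-z|\le\alpha\dist(z,Z_a).
\]
Here $\psi:\R^j\to\R^j$ is a $\delta$-Lipschitz map, depending on $(a,z)$, with $\psi(z)=0$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{t:HY} to $X_a=\{\chi_a=0\}$, and let $Z_a=X^0_a\cup\{0\}$.

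\emph{Step 1: tangent fields.} We repeat the argument of \cite[Prop.~1.5]{Pa} in order to see that its constants are uniform. Let $\xi$ be a $\lambda$-Lipschitz field on $\R^j$ which is tangent on $X^{i-1}$, that is, $P_z\xi(z)=\xi(z)$ there. For $z\in S^i$ take a maximal sequence $z_0,\dots,z_m$, so that $\Delta_m=\infty$. Then
\[
\xi(z)=\sum_{l<m}P_{z_1}\cdots P_{z_l}\big(\xi(z_l)-\xi(z_{l+1})\big)+P_{z_1}\cdots P_{z_m}\xi(z_m),\qquad|\xi(z_l)-\xi(z_{l+1})|\le2\lambda\Delta_l .
\]
Hence $|(1-P_z)\xi(z)|\le C\lambda\Delta_0$, and $|(P_z-P_{z'})\xi(z)|\le C\lambda|z-z'|$ for $z'\in S^i$ with $|z-z'|\le\Delta_0$. We use the second bound when $|z-z'|<\Delta_0$, and the first one at both points otherwise. This shows that $z\mapsto P_z\xi(z)$ is $C\lambda$-Lipschitz on $X^i$. Extend this field to $\R^j$ by Kirszbraun's theorem and iterate. We obtain a $C\lambda$-Lipschitz field which is tangent on $X$ and equals $P_z\xi(z)$ on $X^i$.

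By uniqueness of trajectories and induction on the dimension, the flow of such a field preserves $X^0,X^1,\dots,X$. It therefore preserves $\chi$, which is locally constant outside $X$.

\emph{Step 2: choice of the direction.} Fix a small $\theta>0$ and $z\notin Z$. Put $d_0=\dist(z,Z)$, $d_i=\min(d_0,\dist(z,X^i))$ for $0<i<j$, and $d_j=0$. Let $i\ge1$ be the first index with $d_i\le\theta d_{i-1}$. Then $r:=\theta^jd_0\le\theta d_{i-1}$.

If $i<j$, let $y\in X^i$ be nearest to $z$. Then $\dist(y,X^{i-1})\ge d_{i-1}/2$, and we choose a unit vector $e$ tangent to $S^i$ at $y$. If $i=j$, take $y=z$ and any unit vector $e$. These choices can be made definably.

Apply Step 1 to the field $(1-2|\cdot-y|/d_{i-1})^+e$. We get a tangent field $\xi$ with $\xi(y)=e$ and Lipschitz constant at most $C/d_{i-1}\le C\theta/r$. In particular $|\xi-e|\le C\theta$ on $B(z,4r)$. Let $\Phi_s$ be its flow. For $v\in z+e^\perp$ with $|v+se-z|\le r$, set
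\[
\psi(v+se)=\Phi_s(v)-v-se=\int_0^s\big(\xi(\Phi_{s'}(v))-e\big)\,\d s' .
\]
This map is $C\theta$-Lipschitz, and it satisfies the required identity because the flow preserves $\chi$. We extend it by composition with the projection onto the closed ball. It remains to take $C\theta\le\delta$ and $\alpha=\theta^j$.
\end{proof}

\subsection{A discrete control problem}

Fix a finite set $V\subset\R^n$, a number $M\ge1$, and functions
\begin{equation}\label{eq:L}
\mathsf L_0(v)=|v|+M,\qquad\mathsf L_i(v)=\min_{w\in V}\big(c_i(w)+|v-w|\big)\quad(i\ne0),\qquad\text{with }|v|+1\le\mathsf L_i\le\mathsf L_0 .
\end{equation}
For a colouring $\chi$ of $\R^n$, a time $t\ge0$ and $k=\lfloor t\rfloor$, define
\[
D(t,x,y)=\inf_{x_0,\dots,x_k}\Big\{|x-x_0|+\sum_{l<k}\mathsf L_{\chi(x_l)}(x_{l+1}-x_l)+|x_k-y|+M(t-k)\Big\}.
\]
We call $(x_l)$ a chain, and the expression in braces its cost. The cost is at least the length of the chain plus its duration. The function $D$ is $1$-Lipschitz in $x$ and in $y$, and
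\[
|x-y|+t\le D(t,x,y)\le|x-y|+Mt,\qquad D(t+t',x,y')\le D(t,x,y)+D(t',y,y').
\]

\begin{lemma}\label{l:tame}
For every definable family of colourings of $\R^n$ and every $\delta>0$, there is a definable function $E$ of the parameter and of $(t,x,y)$ such that $D\le E\le(1+\delta)D$.
\end{lemma}

\begin{proof}
We prove this, by induction on $j$, for families of the form $\chi_a\circ\Pi_a$. Here $\chi_a$ colours $\R^j$, and $\Pi_a:\R^n\to\R^j$ is linear with $\Pi_a\Pi_a^*=\mathrm{id}$. For $t$ in a bounded interval, $D$ is itself definable.

If $j=0$ the colour $i$ is constant. For $i=0$ we have $D=|x-y|+Mt$. For $i\ne0$ and integer $t$, $D$ is the minimum of $\sum_wk_wc_i(w)+|y-x-\sum_wk_ww|$ over integers $k_w\ge0$ with sum $t$. Allowing real $k_w$ and $t$ gives a definable function within a constant of $D$. This suffices for large $t$, since $D\ge t$.

Now let $j\ge1$ and $\delta<1/4$. We omit the parameter $a$; no constant depends on it. Let $m$ bound the cardinality of $Z$, and put $\rho(x)=\dist(\Pi x,Z)$ and $\varrho=\max(1,\rho)$. Costs are invariant under translations along $\ker\Pi$.

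\smallskip
\emph{Step 1: short triples.} Call $(t,x,y)$ \emph{short} if $|x-y|+Mt<\alpha\rho(x)$. Take $\psi$ from Lemma \ref{l:straight} at $z=\Pi x$. The map $\mathrm{id}+\Pi^*\psi\Pi$ is a bijection of $\R^n$ which fixes $x$, and it changes each increment of a chain by at most $\delta$ times its length. For a short triple, almost optimal chains stay in $B(x,\alpha\rho(x))$. Hence $|D-D'|\le2\delta D'$ at $(t,x,y)$, where $D'$ corresponds to the colouring $w\mapsto\chi(w-((w-z)\cdot e)e)$ of $\R^j$.

These colourings form a definable family with parameter $(a,z)$, and they factor through $\R^{j-1}$. We apply the induction hypothesis to them, and we start from a smaller value of $\delta$. This gives $\alpha\in(0,1)$ and a definable $E$ such that
\[
D\le E\le|x-y|+Mt\ \text{ always},\qquad E\le(1+\delta)D\ \text{ if the triple is short or }t\le1 .
\]
Let $E_p(t,x,y)$ be the infimum of $\sum_{l<p}E(t_l,y_l,y_{l+1})$ over $\sum t_l=t$, $y_0=x$ and $y_p=y$. This function is definable, and $E_p\ge D$.

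\smallskip
\emph{Step 2: moves and strings.} Put $\beta=\alpha/M$. We cut a chain successively into \emph{moves}. A move is a minimal block of steps whose cost is at least $\beta\varrho$, where $\varrho$ is evaluated at its starting point. A move without its last step is empty or short, and so is the incomplete block at the end of the chain. Thus a move lasts at most $2\varrho$, and its value under $E_2$ is at most $1+\delta$ times its cost.

For $l\ge0$ divide the layer $\{2^l\le\varrho<2^{l+1}\}$ into at most $C_1$ \emph{cells}, each the preimage under $\Pi$ of a set of diameter at most $\delta\beta2^l$. A \emph{string} is a sequence of moves which start in distinct cells, such that each move ends in the cell where the next one starts. It is \emph{closed} if the last move ends in the cell where the first one starts.

A string can be followed from any point $x$ of its first cell. We translate its moves along $\ker\Pi$, and we precede each of them by a jump orthogonal to $\ker\Pi$. The length of this jump is at most $\delta$ times the cost of the move. Let $y$ be the final point, and let $\tau$ and $c$ be the total duration and cost of the moves. We claim that, for some $p$ independent of the string,
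\begin{equation}\label{eq:string}
E_p(\tau,x,y)\le(1+3\delta)\,c .
\end{equation}
Let $l$ be the highest layer in which a move starts, so that $c\ge\beta2^l$. The moves which start in layers of index at most $l'$ last at most $8C_12^{l'}$ in total. Choose $l_0$ with $8C_1M2^{-l_0}\le\delta\beta$, and take $l'=l-l_0$. Replace each maximal block of such moves, together with its jumps, by a single term $E$. By the bound $E\le|x-y|+Mt$, the total excess is at most $\delta c$. At most $C_1l_0$ moves remain, and each of them needs three terms. This proves \eqref{eq:string} with $p=4C_1l_0+1$. We also record that $\tau\le8C_12^l$.

A closed string, followed from the endpoint of its last move, has a displacement $w\in\ker\Pi$. For such $w$ and any $\theta>0$, repeating a chain $\lfloor\theta\rfloor$ times gives
\[
D(\theta\tau,x,x+\theta w)\le\theta D(\tau,x,x+w)+M\tau .
\]
Accordingly, for $y-x\in\ker\Pi$ let $E^*(t,x,y)$ be the minimum of $E(t,x,y)$ and
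\[
\inf_{\theta>0}\Big[\theta E_p\Big(\frac t\theta,x,x+\frac{y-x}\theta\Big)+\frac{Mt}\theta\Big].
\]
Let $E^*=E$ at all other triples. Then $E^*$ is definable and $D\le E^*\le E$.

\smallskip
\emph{Step 3: arbitrary triples.} Let $D=D(t,x,y)>0$, and take a chain of cost at most $(1+\delta)D$. Fix $\eta>0$. At most $2/\eta$ moves cost more than $\eta D$. The other moves form at most $2/\eta+1$ runs of consecutive moves. Each of these moves starts where $\varrho\le\eta D/\beta$. So the projection of a run lies in one connected component of the union of the closed balls of radius $2\eta D/\beta$ centred in $Z$. There are at most $m$ components, of diameter at most $4m\eta D/\beta$.

In each run, as long as two moves start in the same cell, choose such a pair at minimal distance in the sequence. Remove the moves from the first of the pair up to, but not including, the second. They form a closed string. At the end, what remains of the run is a string with the same first cell and the same last move.

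For each component, consider the vectors $(\tau,w,c)$ of the closed strings removed there. By Carath\'eodory's theorem, their sum is a combination of at most $n+2$ of them with positive coefficients $\theta$. At the start of one run in that component we insert three terms for each selected string: a jump to its base point, one term $E^*(\theta\tau,\cdot,\cdot+\theta w)$, and a jump back. All later pieces are translated along $\ker\Pi$ as needed. The total duration and displacement are those of the original chain.

The inserted jumps and the terms $M\tau$ cost at most $8m(n+2)(m+C_1M)\eta D/\beta$. This is at most $\delta D$ if $\eta$ is small. By \eqref{eq:string}, for some $p'$ independent of $(a,t,x,y)$,
\[
D\le(E^*)_{p'}\le\big((1+3\delta)(1+\delta)+\delta\big)D .
\]
Since $\delta$ is arbitrary, the induction is complete.
\end{proof}

\subsection{Back to the diffusion}

\begin{proof}[Proof of Proposition \ref{p:fixed}]
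In Steps 1--3 we suppose that $b$ is definable and takes finitely many values. Let $f$ be bounded and Lipschitz. The process $Z_s=X_{\eps s}/\eps$ solves $\d Z=b(\eps Z)\d s+\d W$ for a new Brownian motion $W$. Put
\[
U(s,z)=-\log\E_ze^{-f(\eps Z_s)/\eps},\qquad u_\eps(t,x)=\eps\,U(t/\eps,x/\eps)=-\eps\log\E_xe^{-f(X_t)/\eps}.
\]
The constants $C$, $\ell$ and those implicit in $O(\cdot)$ depend only on $n$, $\sup|b|$ and the Lipschitz constant of $f$.

\smallskip
\emph{Step 1: regularity.} For $s'\le1$ we have $|U(s',\cdot)-U(0,\cdot)|\le C$. By the Markov property, $|U(s+s',\cdot)-U(s,\cdot)|\le C$ for all $s$. For $s\le1$ the transition density of $Z$ satisfies Aronson's bounds \cite{A}:
\[
C^{-1}s^{-n/2}e^{-C|z-y|^2/s}\le p_s(z,y)\le Cs^{-n/2}e^{-|z-y|^2/(Cs)} .
\]
For a small fixed $s_0$ they give $p_{s_0}(z',\cdot)\le Cp_1(z,\cdot)$ whenever $|z-z'|\le1$. Thus $U(s+1,z)\le U(s+s_0,z')+C$. It follows that, for some $\ell\ge\operatorname{Lip}f+1$,
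\begin{equation}\label{eq:lip}
|U(s,z)-U(s,z')|\le\ell(1+|z-z'|)\qquad\text{for all }s,z,z' .
\end{equation}

\emph{Step 2: discretization.} Fix a large integer $R$. For $w\in\Z^n$ let $c(z,w)=-\log\P_z(Z_R-z\in w+[0,1)^n)$. By Step 1,
\[
e^{-U(s+R,z)}=\E_ze^{-U(s,Z_R)}\ge e^{-U(s,z)-CR}.
\]
By \eqref{eq:lip} and the bound $\E_ze^{(\ell+1)|Z_R-z|}\le e^{CR}$, the event $\{|Z_R-z|\ge C'R\}$ contributes at most half of this expectation if $C'$ is a large constant. With $V=\Z^n\cap B(0,2C'R)$ we obtain
\begin{equation}\label{eq:dpp}
U(s+R,z)=\min_{w\in V}\big[c(z,w)+U(s,z+w)\big]+O(\log R).
\end{equation}

For $w\in V$ the probability $e^{-c(z,w)}$ is bounded below, uniformly in $(\eps,z)$. It depends only on the drift $b(\eps(z+\cdot))$. Suppose that two such drifts agree on the points of a grid of mesh $\eta$ in a large cube. The set where they differ belongs to a definable family, so it meets each line in a bounded number of intervals. Replacing Lebesgue measure by a Riemann sum, one coordinate at a time, we see that its measure in the cube tends to zero with $\eta$, uniformly. By Lemma \ref{l:F}, Pinsker's inequality and the Gaussian upper bound, the two laws on $[0,R]$ are then close in total variation. So there is a finite set $\mathcal G$ such that the list $(b(\eps(z+y)))_{y\in\mathcal G}$ determines $c(z,w)$, $w\in V$, up to an error of at most $1$.

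Number the possible lists by $i=1,2,\dots$, and let $\bar c_i$ be the function $c(z,\cdot)$ of one representative. Let $\chi_\eps(z)$ be the number of the list if the list is constant near $z$, and $\chi_\eps(z)=0$ otherwise. This is a definable family of colourings, and $\{\chi_\eps\ne0\}$ is dense. Put $c_i=(\bar c_i+C_R)/\ell$, with $C_R$ and then $M$ so large that \eqref{eq:L} holds.

By \eqref{eq:dpp}, \eqref{eq:lip} and density, for all $z$ and $z'$,
\[
U(s+R,z)\le\ell\,\mathsf L_{\chi_\eps(z)}(z'-z)-C_R+U(s,z')+O(\log R).
\]
If $\chi_\eps(z)\ne0$, the reverse inequality holds for some $z'$ with $\chi_\eps(z')\ne0$. We iterate $\lfloor t/(R\eps)\rfloor$ times and obtain, as $\eps\to0$,
\[
u_\eps(t,x)=\inf_y\Big[\ell\,\eps D_\eps\Big(\frac t{R\eps},\frac x\eps,\frac y\eps\Big)+f(y)\Big]-\frac{C_Rt}R+O\Big(\frac{t\log R}R\Big)+o(1).
\]
By Lemma \ref{l:tame}, for fixed $(t,x,y)$ the quantity $\eps D_\eps(\frac t{R\eps},\frac x\eps,\frac y\eps)$ is a uniform limit of bounded definable functions of $\eps$. So it converges as $\eps\to0$. It is $1$-Lipschitz in $y$ and at least $|x-y|$, hence the infimum converges too. Letting $R\to\infty$, we find that $u_\eps(t,x)$ converges. By \eqref{eq:lip} the convergence is locally uniform in $x$, and the limit is bounded and Lipschitz.

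\smallskip
\emph{Step 3: functionals of the path.} This step is standard, see \cite{FK}. The laws of $X$ are exponentially tight. By Step 2, the Markov property and backward induction, the proposition holds for $\Psi(X)=\sum_{l\le k}f_l(X_{t_l})$ with bounded Lipschitz functions $f_l$. Every sequence $\eps\to0$ has a subsequence along which $X$ satisfies an LDP with a good rate functional \cite[Lem.~4.1.23]{DZ}. For a good functional, the supremum in \eqref{eq:dual} may be restricted to these $\Psi$. So the rate functional does not depend on the subsequence, and Varadhan's lemma gives the claim for every $\Psi$.

\smallskip
\emph{Step 4: regulated drifts.} Take definable drifts $b_m$ with finitely many values, such that $|b-b_m|\le1/m$ on $B(0,m)$ and $b_m=0$ outside. By Gronwall's lemma, for large $m$ the probability of leaving $B(0,m)$ is at most $Ce^{-m^2/(C\eps)}$ under either drift. Up to the exit time, the density of either law with respect to the other has $m$-th moment at most $e^{T/(2\eps)}$. By H\"older's inequality, the values of $\eps\log\E e^{-\Psi(X)/\eps}$ for $b$ and for $b_m$ differ by at most $C/m+o(1)$ as $\eps\to0$, where $C$ depends on $T$ and $\sup|\Psi|$. We conclude by letting $m\to\infty$.
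\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e. \emph{Gradient flows in metric spaces and in the space of probability measures}. Birkh\"auser, 2nd edition, 2008.
\bibitem{A} D. G. Aronson. Non-negative solutions of linear parabolic equations. \emph{Ann. Scuola Norm. Sup. Pisa}, 22:607--694, 1968.
\bibitem{BDE} M. Bou\'e, P. Dupuis, R. S. Ellis. Large deviations for small noise diffusions with discontinuous statistics. \emph{Probab. Theory Related Fields}, 116:125--149, 2000.
\bibitem{BC} A. Budhiraja, M. Conroy. Asymptotic behavior of stochastic currents under large deviation scaling with mean field interaction and vanishing noise. arXiv:2007.12956.
\bibitem{BDF} A. Budhiraja, P. Dupuis, M. Fischer. Large deviation properties of weakly interacting processes via weak convergence methods. \emph{Ann. Probab.}, 40:74--102, 2012.
\bibitem{CS} T.-S. Chiang, S.-J. Sheu. Large deviation of diffusion processes with discontinuous drift and their occupation times. \emph{Ann. Probab.}, 28:140--165, 2000.
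\bibitem{DM} G. Dal Maso. \emph{An introduction to $\Gamma$-convergence}. Birkh\"auser, 1993.
\bibitem{DG} D. A. Dawson, J. G\"artner. Large deviations from the McKean--Vlasov limit for weakly interacting diffusions. \emph{Stochastics}, 20:247--308, 1987.
\bibitem{DSVZ} A. Dembo, M. Shkolnikov, S. R. S. Varadhan, O. Zeitouni. Large deviations for diffusions interacting through their ranks. arXiv:1211.5223.
\bibitem{DZ} A. Dembo, O. Zeitouni. \emph{Large deviations techniques and applications}. Springer, 2nd edition, 1998.
\bibitem{vdDM} L. van den Dries, C. Miller. Geometric categories and o-minimal structures. \emph{Duke Math. J.}, 84:497--540, 1996.
\bibitem{DE} P. Dupuis, R. S. Ellis. The large deviation principle for a general class of queueing systems, I. \emph{Trans. Amer. Math. Soc.}, 347:2689--2751, 1995.
\bibitem{FK} J. Feng, T. G. Kurtz. \emph{Large deviations for stochastic processes}. American Mathematical Society, 2006.
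\bibitem{FGGT} F. Flandoli, M. Gubinelli, M. Giaquinta, V. M. Tortorelli. Stochastic currents. \emph{Stochastic Process. Appl.}, 115:1583--1601, 2005.
\bibitem{F} H. F\"ollmer. Time reversal on Wiener space. In \emph{Lecture Notes in Math.} 1158, pages 119--129. Springer, 1986.
\bibitem{HY} I. Halupczok, Y. Yin. Lipschitz stratifications in power-bounded o-minimal fields. \emph{J. Eur. Math. Soc.}, 20:2717--2767, 2018. arXiv:1509.02376.
\bibitem{HT} S. Herrmann, J. Tugaut. Mean-field limit versus small-noise limit for some interacting particle systems. arXiv:1409.1159.
\bibitem{HHMT} J. Hoeksema, T. Holding, M. Maurelli, O. Tse. Large deviations for singularly interacting diffusions. arXiv:2002.01295.
\bibitem{JKR} V. Jain, F. Koehler, A. Risteski. Mean-field approximation, convex hierarchies, and the optimality of correlation rounding: a unified perspective. In \emph{Proc. STOC}, 2019.
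\bibitem{KS} I. Karatzas, S. E. Shreve. \emph{Brownian motion and stochastic calculus}. Springer, 2nd edition, 1991.
\bibitem{L} C. L\'eonard. Girsanov theory under a finite entropy condition. In \emph{S\'eminaire de Probabilit\'es XLIV}, pages 429--465. Springer, 2012.
\bibitem{Ma} M. Mariani. A $\Gamma$-convergence approach to large deviations. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.}, 18:951--976, 2018.
\bibitem{Mo} A. Montanari. Estimating random variables from random sparse observations. \emph{European Trans. Telecommun.}, 19:385--403, 2008.
\bibitem{O} C. Orrieri. Large deviations for interacting particle systems: joint mean-field and small-noise limit. arXiv:1810.12636.
\bibitem{Pa} A. Parusi\'nski. Lipschitz properties of semi-analytic sets. \emph{Ann. Inst. Fourier}, 38(4):189--213, 1988.
\bibitem{P} V. Pesce. Large deviations for mean field particle systems via analysis on spaces of measures. arXiv:2610.06333.
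\bibitem{RT} P. Raghavendra, N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In \emph{Proc. SODA}, 2012.
\bibitem{T} L.-C. Tsai. High moments of the SHE in the clustering regimes. \emph{J. Funct. Anal.}, 288, 2025.
\end{thebibliography}

\end{document}
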